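# A short proof of the Saxl–Shelah–Thomas theorem on products of finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saxl, Shelah and Thomas determined which Cartesian products of finite nonabelian simple groups have uncountable cofinality. We give a short proof that uses no character theory and quotes no covering or factorisation theorem beyond the Bruhat and Levi decompositions. The proof also shows that these products are strongly bounded.

## 1. Introduction

A group has *uncountable cofinality* if it is not the union of an increasing sequence of proper subgroups. A *length function* on a group $G$ is a map $\ell:G\to[0,\infty)$ with $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le \ell(g)+\ell(h)$. The group is *strongly bounded* if all its length functions are bounded.

**Theorem 1.** *Let $(S_n)_{n\in\mathbb N}$ be a sequence of finite nonabelian simple groups and let $G=\prod_n S_n$. The following are equivalent.*

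*(a) There is no infinite $I\subseteq\mathbb N$ such that $S_n\cong\mathcal L(q_n)$ for $n\in I$, where $\mathcal L$ is a fixed (possibly twisted) Lie type and $(q_n)_{n\in I}$ is strictly increasing.*

*(b) $G$ has uncountable cofinality.*

*(c) $G$ is strongly bounded.*

### Previous work

The equivalence of (a) and (b) is the main theorem of Saxl, Shelah and Thomas [SST]. The hard direction, (a)⇒(b), occupies Sections 2–4 of their paper. It uses:

- the theorem of Koppelberg and Tits [KT] on powers of a finite perfect group;
- a reduction to degrees that are powers of 2, followed by a recursive construction of "generic sequences" of involutions;
- Brenner's covering theorem for alternating groups;
- a covering theorem for $\mathrm{SL}_{4n}(q)$, proved with Zsigmondy primes and Deligne–Lusztig characters;
- separate calculations for the symplectic, unitary and orthogonal families.

I know of no other published proof. Parts of it can now be replaced by theorems of Liebeck and Shalev [LS] and Nikolov [Ni], but this moves the work into those papers.

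Cornulier [Co], and independently Khelif, proved (c) for powers of a finite perfect group. Cornulier asked whether (a) characterises strong boundedness [Co, §4].

### What is new

The contribution is the proof of the hard direction. It has three simplifications.

1. One diagonalisation over disjoint sets of coordinates, of relative sizes about $1/2,1/4,\dots$, replaces the generic sequences and the reduction to special degrees (Proposition 4).
2. The diagonalisation needs only a crude covering statement, whose constant may depend on the relative size. This statement has an elementary proof (Lemma 3), so both covering theorems disappear.
3. One linear-algebra argument handles all symplectic, unitary and orthogonal groups in all characteristics (Lemma 5). It proves a weak form of Nikolov's theorem, with isomorphic subgroups in place of conjugate ones.

Condition (c), and hence a positive answer to Cornulier's question, comes at no extra cost. I make no priority claim for it, since the factorisations in [SST] are also uniform. See [TZ] for related work.

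Several ideas are borrowed. Diagonalising over disjoint supports is familiar from infinite symmetric groups [MN, Be], and [Do, Sc] give abstract versions. The use of a Jordan block in Lemma 3 is in the spirit of [DV, Lemma 13]. Lemmas 2 and 6 and the implication (b)⇒(a) are known. I include their proofs so that no work is hidden in citations.

### Prerequisites and conventions

Like [SST], we use the classification of finite simple groups and the textbook structure of groups of Lie type [Ca, GLS, Ta]. The structural facts are stated where they are needed.

Given a length function $\ell$, a set is *bounded* if $\ell$ is bounded on it. A product of finitely many subsets of a group means their setwise product in a fixed order. If $X$ and $Y$ are bounded, so are $XY$, $X^{-1}$ and each conjugate $gXg^{-1}$. We write $[d]=\{1,\dots,d\}$.

## 2. Four unipotent factors

Let $\Gamma$ be $\mathrm{SL}_d(q)$, or a finite group $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$ or $\Omega(V)$ of Witt index at least 4. Let $U^+$ and $U^-$ be the unipotent radicals of two opposite Borel subgroups. They are conjugate in $\Gamma$. For $\mathrm{SL}_d(q)$ they are the upper and lower unitriangular groups.

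We recall the following standard facts [GLS, Chapter 2].

- $\Gamma$ is generated by the rank one subgroups $K=\langle X^+,X^-\rangle$ attached to the simple roots.
- Each $K$ is an image of $\mathrm{SL}_2$ or $\mathrm{SU}_3$ over a finite field, and $X^\pm$ are the images of the two unitriangular subgroups.
- For each $K$ we have $U^\pm=X^\pm N^\pm$, where $N^+$ and $N^-$ are subgroups normalised by $K$ (the Levi decomposition).

The next lemma is in [VSS, GLMS]. The reduction to rank one is due to Tavgen'.

**Lemma 2.** $\Gamma=U^+U^-U^+U^-$.

*Proof.* We first show that $K=(X^+X^-)^2$. We may assume that $K$ is $\mathrm{SL}_2$, or $\mathrm{SU}_3$ for the form $x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$. Let $c(g)$ be the bottom left entry of $g$.

The function $c$ takes every value on $X^-$. This is clear for $\mathrm{SL}_2$. For $\mathrm{SU}_3$, the group $X^-$ consists of the matrices
$$\begin{pmatrix}1&0&0\\ a&1&0\\ c&-\bar a&1\end{pmatrix},\qquad a\bar a+c+\bar c=0,$$
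and the norm $a\mapsto a\bar a$ maps onto the fixed field.

Suppose $c(g)\neq0$. By the Bruhat decomposition, $g\in X^+wX^+$ for an antidiagonal $w\in K$. This $w$ is determined by its entry $c(w)=c(g)$. So $g$ lies in the same double coset as some element of $X^-$, that is, $g\in X^+X^-X^+$. If $c(g)=0$, then $g$ is upper triangular, and $c(gy)\ne0$ for any $y\in X^-$ with $c(y)\neq0$. Hence $K=(X^+X^-)^2$.

Since $K$ normalises $N^\pm$, we obtain
$$(U^+U^-)^2=(X^+X^-)^2(N^+N^-)^2=K(N^+N^-)^2 .$$
Thus $(U^+U^-)^2$ is invariant under left multiplication by every $K$, and so equals $\Gamma$. ∎

## 3. Alternating and special linear groups

Let $M$ be $\mathrm{Alt}(d)$ or $\mathrm{SL}_d(q)$. For $I\subseteq[d]$, let $M(I)\le M$ be the alternating or special linear group on the coordinates in $I$. These subgroups commute for disjoint sets $I$.

**Lemma 3.** *Let $b,m\geq1$ be integers with $d\le bm$, and let $J\subseteq[d]$ have size $8m$. Then $M(J)$ has a conjugacy class $C$ such that $M$ is a product of $4b^4$ conjugates of the set $CC^{-1}$.*

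*Proof.* Define
$$T(I)=\begin{cases}\{t\in M(I): t^2=1\}&\text{if } M=\mathrm{Alt}(d),\\ \{t\in M(I): t \text{ is upper unitriangular}\}&\text{if } M=\mathrm{SL}_d(q),\end{cases}$$
and put $T=T([d])$. If $|I|\le|I'|$, then $T(I)$ is conjugated into $T(I')$ by an even permutation, or by a monomial matrix of determinant 1.

Let $J'$ consist of every second element of $J$, so that $|J'|=4m$. Since $1\in CC^{-1}$, the lemma follows from three claims.

*(i) $M$ is a product of four conjugates of $T$.*

For $\mathrm{SL}_d(q)$ this is Lemma 2. Every permutation can be written as $st$ with $s^2=t^2=1$, because a cycle is a product of two reflections. If $st$ is even, then either $s,t\in T$ or both are odd. In the latter case take transpositions $\sigma$ and $\tau$ occurring in $s$ and $t$ respectively, and a transposition $\rho$ disjoint from both (note that $d\geq8$). Then
$$st=(s\sigma)(\sigma\rho)(\rho\tau)(\tau t)\in T^4 .$$

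*(ii) $T$ is contained in a product of at most $b^4$ sets $T(I)$ with $|I|\le4m$.*

Cut $[d]$ into at most $b$ intervals of size at most $m$. In the alternating case, an element of $T$ is a product of disjoint double transpositions. Each is supported in a union of at most four intervals, and there are at most $b^4$ such unions. The double transpositions commute, so we can collect them accordingly.

In the linear case, use block row reduction in a fixed order. It writes an element of $T$ as a product of one factor for each block on or above the diagonal. There are at most $b^2$ blocks, and each factor lies in $T(I)$ for the corresponding union $I$ of one or two intervals.

*(iii) $T(J')\subseteq CC^{-1}$ for some conjugacy class $C$ of $M(J)$.*

In the alternating case, let $C$ consist of the products of $2m$ disjoint transpositions in $J$. Each such product commutes with a transposition of $J$, so $C$ is a single class of $\mathrm{Alt}(J)$. An element $t\in T(J')$ consists of $2j$ disjoint transpositions, with $j\le m$. Split it as $t=t_1t_2$, with $j$ transpositions in each part. Let $s$ be a product of $2m-j$ disjoint transpositions in $J\setminus J'$. Then $t=(t_1s)(t_2s)^{-1}\in CC^{-1}$.

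In the linear case, identify $J$ with $[8m]$ in order, and let $C$ be the class of the upper unitriangular Jordan block $a$. Then $C$ contains every upper unitriangular matrix $1+N$ whose superdiagonal entries are all 1. Indeed, $1+N$ has matrix $a$ in the basis
$$N^{8m-1}e_{8m},\ \dots,\ Ne_{8m},\ e_{8m},$$
and this change of basis is unitriangular. No two elements of $J'$ are adjacent in $J$, so every $t\in T(J')$ has zero superdiagonal. Hence $ta\in C$ and $t=(ta)a^{-1}\in CC^{-1}$. ∎

The next proposition is the heart of the proof.

**Proposition 4.** *Let $(M_n)$ be any family of groups, each of the form $\mathrm{Alt}(d_n)$ or $\mathrm{SL}_{d_n}(q_n)$. For every length function $\ell$ on $\prod_nM_n$ there is an $R$ such that the subgroup $\prod_{d_n\ge R}M_n$ is bounded.*

*Proof.* For $k\ge1$ put $m_{nk}=\lfloor d_n/2^{k+3}\rfloor$. Since $\sum_k8m_{nk}\le d_n$, we can choose disjoint sets $J_{n1},J_{n2},\ldots\subseteq[d_n]$ with $|J_{nk}|=8m_{nk}$.

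If $d_n\ge2^{k+3}$, then $m_{nk}\geq 1$ and $d_n\le2^{k+4}m_{nk}$. In this case let $C_{nk}$ be the class of $M_n(J_{nk})$ given by Lemma 3 with $b=2^{k+4}$. Otherwise let $C_{nk}=\{1\}$. Put $C_k=\prod_nC_{nk}$.

The number of factors in Lemma 3 does not depend on $n$. So $\prod_{d_n\ge2^{k+3}}M_n$ is a product of finitely many conjugates of $C_kC_k^{-1}$, and it suffices to show that some $C_k$ is bounded.

Suppose that none is. Choose $a_k,c_k\in C_k$ with $\ell(c_k)>\ell(a_k)+k$. Choose $x_{nk}\in M_n(J_{nk})$ with $x_{nk}a_k(n)x_{nk}^{-1}=c_k(n)$. Define $x\in\prod_nM_n$ by $x(n)=\prod_kx_{nk}$; only finitely many factors are nontrivial. The supports are disjoint, so $xa_kx^{-1}=c_k$ for every $k$. Therefore
$$k<\ell(c_k)-\ell(a_k)\le2\ell(x)$$
for every $k$, which is absurd. ∎

## 4. The other classical groups

Let $\Gamma$ be $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$ or $\Omega(V)$, where $V$ has Witt index $r\ge4$ over the finite field $F$. In each case $\Gamma$ is the derived subgroup of the isometry group.

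**Lemma 5.** *$\Gamma$ is a product of 36 subgroups isomorphic to $\mathrm{SL}_r(F)$.*

We first recall the standard description of $\Gamma$ [Ta, Ca]. Since $\mathrm{Sp}_{2r}(q)\cong\Omega_{2r+1}(q)$ for even $q$, we may assume that $|F|$ is odd in the symplectic case.

Let $\beta$ be the alternating or hermitian form, or the polar form of the quadratic form. It is linear in its first variable, and $\beta(y,x)=\varepsilon\overline{\beta(x,y)}$. Here $\varepsilon=-1$ in the symplectic case and $\varepsilon=1$ otherwise, and the bar is trivial except in the unitary case. We have
$$V=E\oplus V_0\oplus E',\qquad V_0=(E+E')^\perp,\qquad \dim V_0\le2,$$
where $E$ and $E'$ are totally singular, with bases $e_1,\dots,e_r$ and $f_1,\dots,f_r$ satisfying $\beta(f_i,e_j)=\delta_{ij}$.

Let $L=L(E,E')$ be the group of isometries that fix $V_0$ pointwise, stabilise $E$ and $E'$, and have determinant 1 on $E$. It is isomorphic to $\mathrm{SL}_r(F)$. It is therefore perfect, and so lies in $\Gamma$.

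Let $Q$ be the subgroup of $\Gamma$ acting trivially on $E$, $E^\perp/E$ and $V/E^\perp$. This is the unipotent radical of the stabiliser of $E$. It is normalised by $L$, and $U^+\subseteq LQ$ if the Borel subgroup is chosen to stabilise $E$. There is a homomorphism
$$\pi:Q\to\operatorname{Hom}(E',V_0),\qquad \pi(g)f=\text{the $V_0$-component of }gf .$$
It is surjective: for each $i$ and each $v\in V_0$, there is a root element in $Q$ that sends $f_i$ into $f_i+v+Fe_i$ and fixes the other $f_j$. Let $Z=\ker\pi$.

*Proof of Lemma 5.*

*Step 1: $Q\subseteq LuLuLZ$ for some $u\in Q$.*

Every linear map $\varphi:E'\to V_0$ is a sum of two surjections. Indeed, we can choose $\psi$ so that $\psi$ maps $\langle f_1,f_2\rangle$ onto $V_0$ and $\varphi-\psi$ maps $\langle f_3,f_4\rangle$ onto $V_0$.

Since $\dim V_0<r$, the group $\mathrm{SL}(E')$ is transitive on the surjections $E'\to V_0$. Moreover $\pi(hgh^{-1})=\pi(g)\circ h^{-1}$ for $h\in L$. Fix $u\in Q$ with $\pi(u)$ surjective. Then every element of $Q$ is, modulo $Z$, a product of two $L$-conjugates of $u$.

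*Step 2: every element of $Z$ is a product of maps*
$$z(x,y):v\mapsto v+\beta(v,x)\,y-\varepsilon\beta(v,y)\,x\qquad(x,y\in E).$$

Direct substitution shows that these maps are commuting isometries, and that $z(x,y)$ is additive in each of $x$ and $y$.

Let $g\in Z$. Then $g-1$ kills $E$ and maps $V$ into $E$. For $v\in V_0$ and $f\in E'$ we have $0=\beta(gv,gf)=\beta(gv-v,f)$, so $g$ also fixes $V_0$ pointwise.

Write $gf_j=f_j+\sum_im_{ij}e_i$. Since $g$ is an isometry, $m_{ji}=-\varepsilon\overline{m_{ij}}$, and in the orthogonal case also $m_{ii}=0$. Put $p_{ij}=m_{ij}$ for $i<j$ and $p_{ij}=0$ for $i>j$. Put $p_{ii}=0$ in the orthogonal case. In the other cases put $p_{ii}=\theta m_{ii}$, where $\theta+\bar\theta=1$. Then $m_{ij}=p_{ij}-\varepsilon\overline{p_{ji}}$ for all $i,j$, which says that $g=\prod_{i,j}z(e_j,p_{ij}e_i)$.

*Step 3: $Z\subseteq L_1\cdots L_6$ for some subgroups $L_i\cong \mathrm{SL}_r(F)$ of $\Gamma$.*

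For a decomposition $E=A\oplus B$, let $Z(A,B)$ be the group generated by the $z(x,y)$ with $x\in A$ and $y\in B$. Put $A'=E'\cap B^\perp$ and $B'=E'\cap A^\perp$. Then $A\oplus B'$ and $A'\oplus B$ are totally singular $r$-spaces with sum $E\oplus E'$. For $x\in A$ and $y\in B$, the map $z(x,y)-1$ kills $E+V_0$, sends $B'$ into $A$, and sends $A'$ into $B$. Hence
$$Z(A,B)\le L(A\oplus B',\,A'\oplus B)\cong\mathrm{SL}_r(F).$$

Now write $E=A_1+A_2+A_3$ with $\dim A_i\le r/2$. Each $A_i$ has two complements $B_{i1},B_{i2}$ with $B_{i1}+B_{i2}=E$: take any complement $B_{i1}$, and let $B_{i2}$ be the graph of a surjection $B_{i1}\to A_i$. By Step 2 and additivity, $Z$ lies in the product of the six commuting groups $Z(A_i,B_{ij})$.

*Conclusion.* We have shown that $U^+\subseteq LuLuL\,L_1\cdots L_6$. By Lemma 2, and since $U^-$ is conjugate to $U^+$, the group $\Gamma$ is a product of 36 copies of $\mathrm{SL}_r(F)$ and some fixed elements. Move those elements to the right, using $gH=(gHg^{-1})g$, and cancel them. ∎

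## 5. Powers of one finite group

The following lemma is due to Cornulier and Khelif, and strengthens [KT]. The proof condenses the one in [Co].

**Lemma 6.** *If $S$ is a finite perfect group and $I$ is a set, then every length function $\ell$ on $S^I$ is bounded.*

*Proof.* For $a\in S$ and $X\subseteq I$, let $a_X$ be the element equal to $a$ on $X$ and to 1 elsewhere. Put $\mu(X)=\max_{a\in S}\ell(a_X)$. Every element of $S^I$ is a product of $|S|$ elements of the form $a_X$, so it suffices to bound $\mu$.

For $X\subseteq Y$, each of $\mu(X)$, $\mu(Y\setminus X)$ and $\mu(Y)$ is at most the sum of the other two. Choose $w\geq1$ so that every element of $S$ is a product of $w$ commutators. Since $[a_X,b_Y]=[a,b]_{X\cap Y}$, for all $X,Y\subseteq I$ we have
$$\mu(X\cap Y)\le2w\bigl(\mu(X)+\mu(Y)\bigr).\tag{$*$}$$

Call $Y$ *large* if $\mu$ is unbounded on the subsets of $Y$, and suppose that $I$ is large. Given a large $Y$ and $k\geq1$, choose $X\subseteq Y$ with $\mu(X)>\mu(Y)+k$. Both $X$ and $Y\setminus X$ have $\mu>k$, and at least one of them is large. Keep a large one and set the other aside. Repeating this for $k=1,2,\dots$ gives disjoint sets $X_k$ with $\mu(X_k)>k$.

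Divide the $X_k$ into infinitely many infinite families. The unions of these families are disjoint large sets $Y_1,Y_2,\dots$. Choose $W_j\subseteq Y_j$ with $\mu(W_j)>2w(\mu(Y_j)+j)$, and put $W=\bigcup_jW_j$. Since $W\cap Y_j=W_j$, inequality $(*)$ gives $\mu(W)>j$ for every $j$, a contradiction. ∎

## 6. Proof of Theorem 1

**(a)⇒(c).** Let $\ell$ be a length function on $G$. Let $P$ be the set of $n$ for which $S_n$ is alternating, projective special linear, or another classical group of Witt index at least 4.

For $n\in P$ there are a group $M_n=\mathrm{Alt}(d_n)$ or $\mathrm{SL}_{d_n}(q_n)$ and homomorphisms $\varphi_{n,1},\dots,\varphi_{n,36}:M_n\to S_n$ such that
$$S_n=\varphi_{n,1}(M_n)\cdots\varphi_{n,36}(M_n).$$
This is trivial for alternating and linear groups, and follows from Lemma 5 for the others.

These maps combine into homomorphisms $\varphi_1,\dots,\varphi_{36}:\prod_{n\in P}M_n\to G$. Apply Proposition 4 to the length function $\sum_i\ell\circ\varphi_i$. We obtain an $R$ such that $\ell$ is bounded on
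$$G_1=\prod_{n\in P,\ d_n\ge R}S_n .$$

Write $G=G_1\times G_2$, where $G_2$ is the product of the remaining factors. By the classification, each of these is sporadic, is the Tits group, is alternating of degree less than $R$, or belongs to one of finitely many Lie types. By (a), each Lie type occurs with only finitely many field sizes. So $G_2$ is a direct product of finitely many powers of finite simple groups, and it is bounded by Lemma 6. Hence $G$ is bounded.

**(c)⇒(b).** If $G$ is the union of proper subgroups $H_0\le H_1\le\cdots$, then $\ell(g)=\min\{k:g\in H_k\}$ is an unbounded length function.

**(b)⇒(a).** We follow [SST]. Suppose that (a) fails, and let $I$ witness this. The adjoint representation embeds each $S_n$, $n\in I$, in $\mathrm{GL}_D(F_n)$ for some field $F_n$, with $D$ independent of $n$. Let $F$ be the ultraproduct of the $F_n$ over a nonprincipal ultrafilter on $I$. We obtain a homomorphism $G\to\mathrm{GL}_D(F)$. Call its image $H$.

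The group $H$ is uncountable. Indeed, given $g_1,g_2,\ldots\in G$, choose $g\in G$ with $g(n)\notin\{g_j(n):1\le j<|S_n|\}$ for every $n$. Since $|S_n|\to\infty$ along $I$, the element $g$ differs from each $g_j$ at all but finitely many $n\in I$. So its image differs from the image of every $g_j$.

Among the entries of the matrices in $H$, choose a maximal subset $B$ that is algebraically independent over the prime field. There are uncountably many entries, all algebraic over the field generated by $B$, so $B$ is infinite. Write $B$ as the union of a strictly increasing sequence of subsets $B_k$. Let $K_k$ be the subfield of $F$ consisting of the elements algebraic over the field generated by $B_k$.

The subgroups $H\cap\mathrm{GL}_D(K_k)$ increase and have union $H$. Each is proper, because an element of $B\setminus B_k$ is a matrix entry that lies outside $K_k$. Their preimages in $G$ show that (b) fails. ∎

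## References

[Be] G. M. Bergman, *Generating infinite symmetric groups*, Bull. London Math. Soc. 38 (2006), 429–440.

[Ca] R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.

[Co] Y. de Cornulier, *Strongly bounded groups and infinite powers of finite groups*, Comm. Algebra 34 (2006), 2337–2345; arXiv:math/0411466.

[DV] R. K. Dennis and L. N. Vaserstein, *On a question of M. Newman on the number of commutators*, J. Algebra 118 (1988), 150–161.

[Do] P. A. Dowerk, *Strong uncountable cofinality for unitary groups of von Neumann algebras*, arXiv:1804.09515.

[GLMS] M. Garonzi, D. Levy, A. Maróti and I. I. Simion, *Factorizations of finite groups by conjugate subgroups which are solvable or nilpotent*, arXiv:1501.05678.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[KT] S. Koppelberg and J. Tits, *Une propriété des produits directs infinis de groupes finis isomorphes*, C. R. Acad. Sci. Paris Sér. A 279 (1974), 583–585.

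[LS] M. W. Liebeck and A. Shalev, *Diameters of finite simple groups: sharp bounds and applications*, Ann. of Math. 154 (2001), 383–406.

[MN] H. D. Macpherson and P. M. Neumann, *Subgroups of infinite symmetric groups*, J. London Math. Soc. 42 (1990), 64–84.

[Ni] N. Nikolov, *A product decomposition for the classical quasisimple groups*, arXiv:math/0510173.

[SST] J. Saxl, S. Shelah and S. Thomas, *Infinite products of finite simple groups*, Trans. Amer. Math. Soc. 348 (1996), 4611–4641; arXiv:math/9605202.

[Sc] F. M. Schneider, *Projective simplicity and Bergman's property for unit groups of continuous rings*, arXiv:2510.23752.

[Ta] D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.

[TZ] S. Thomas and J. Zapletal, *On the Steinhaus and Bergman properties for infinite products of finite groups*, Confluentes Math. 4 (2012), 1250002.

[VSS] N. A. Vavilov, A. V. Smolensky and B. Sury, *Unitriangular factorisations of Chevalley groups*, arXiv:1107.5414.
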